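\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\Ad{{\mathrm{Ad}}}
\def\ad{{\mathrm{ad}}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fp{{\mathfrak p}}
\def\fh{{\mathfrak h}}
\def\fs{{\mathfrak s}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\cP{{\cal P}}
\def\cA{{\cal A}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\ri{{\mathrm i}}

\begin{document}

\begin{center}
{\Large \bf Asymptotic completeness and factorized scattering\\[4pt]
for hyperbolic spin Calogero models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the classical scattering problem for the hyperbolic spin Calogero
models that arise by reducing the geodesic motion on a semisimple symmetric
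space $G/H$ by a maximal compact subgroup of $G$. The root system and the
spin orbit are arbitrary, and the potential may contain both repulsive and
attractive terms. We prove that every trajectory separates, as
$t\to\pm\infty$, into freely moving bound clusters, and that the wave maps
are bijective and canonical. Clusters are neither created nor destroyed.
The scattering map is a product of two-cluster collisions, which rotate the
spin and satisfy the Yang-Baxter relations of the root system. We calculate
the collisions explicitly and show that the position shifts are additive
after averaging over the spin. For the special linear groups we prove that
the spinless models are the only interacting ones, with three or more
particles, whose scattering preserves all pair couplings.
\end{abstract}

\section{Introduction}

The hyperbolic Calogero model is a basic example of a many-body system with
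soliton-like scattering. The asymptotic momenta are conserved, and the
position shift of each particle is a sum of two-body shifts. This picture
goes back to Moser \cite{Mos} and Kulish \cite{Kul}. Ruijsenaars established
it by constructing the action-angle maps \cite{R1}, and extended it in
\cite{R2} to the model with two types of particles \cite{Cal,OR}, which has
bound states. Pusztai \cite{Pus} proved factorized scattering for the
$BC_n$ model. These results concern particles without internal degrees of
freedom.

The spin Calogero models of Gibbons and Hermsen \cite{GH} and Wojciechowski
\cite{Woj} promote the coupling constants to dynamical variables. Like the
spinless models \cite{OP,KKS,Has}, they are projections of geodesic flows.
Hyperbolic models were attached in this way to all Riemannian symmetric
spaces of negative curvature in \cite{FP1}, and models with two spins
appear in \cite{FP2,KLOZ,Res2}. Much is known about the degenerate
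integrability of spin Calogero models \cite{Res1,Res2}, recently also on
the singular strata of the trigonometric ones \cite{CJRX,MZ}. To our
knowledge, however, no general scattering theory of the hyperbolic spin
models is available. The proofs in \cite{R1,R2,Pus} rest on Cauchy type
determinants, which have no counterpart for a general spin orbit. Moreover,
the shifts are in general not the sums of the two-body shifts calculated
from the incoming data, see (\ref{5.6}) below.

Our aim is to give a complete scattering theory for the models obtained by
reducing $T^*(G/H)$ by a maximal compact subgroup $K\subset G$, where $G/H$
is any semisimple symmetric space. This class contains all the hyperbolic
models just mentioned. We impose no genericity condition on the orbit or on
the trajectory, so bound states and coinciding velocities are included.

The Lie theoretic tools that we use are classical. Passing between opposite
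parabolic subgroups one wall at a time is the device of Gindikin and
Karpelevich \cite{GK}, which underlies the factorization of the standard
intertwining operators \cite{KS} and thereby the quantum version of our
problem. On the algebraic side, the relation between the cotangent bundle
of a $G$-variety and that of its degeneration at infinity was studied by
Knop \cite{Knop}, and it guides the scattering theory of Sakellaridis and
Venkatesh \cite{SV}. What we add is the dynamical theorem for the real
many-body systems, with all scattering channels, and its explicit
consequences.

The models are described in Section 2. The wave maps are constructed in
Section 3 and the scattering map is factorized in Section 4. Section 5
treats the special linear groups, and Section 6 contains some comments.
Two auxiliary lemmas are proved in Appendix A.

The principal results are Proposition 2 on asymptotic completeness and
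Proposition 3 on factorization. Proposition 4 gives the position shifts,
and Proposition 5 characterizes the spinless models by their scattering.

\section{Spin Calogero models from symmetric spaces}

We first recall the reduction in the generality that we need, following
the projection method of \cite{OP,KKS,FP1}.

Let $G$ be a connected semisimple matrix group with Cartan involution
$\theta(g)=(g^\dagger)^{-1}$, and let $\sigma$ be an involution of $G$ that
commutes with $\theta$. Put $K=G^\theta$ and $H=G^\sigma$, and write
\be
\fg=\fk+\fp=\fh+\fs
\ee
for the $\pm1$ eigenspaces of $\theta$ and of $\sigma$. We denote by
$\langle\ ,\ \rangle$ a positive multiple of the Killing form and set
$|X|^2=-\langle X,\theta X\rangle$. Choose a maximal Abelian subspace
$\fa\subset\fp\cap\fs$. Its roots $\alpha$ form a root system, and the root
spaces split as $\fg_\alpha=\fg_\alpha^++\fg_\alpha^-$ under $\sigma\theta$.
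Let $m_\alpha=\dim\fg_\alpha$, let $M$ be the centralizer of $\fa$ in $K$,
and let $\cN$ be the normalizer of $\fa$ in $K\cap H$.

We use the following standard facts \cite{Sch,Kna}. They also hold for the
centralizer in $G$ of any subspace of $\fa$.
\begin{itemize}
\item[(F1)] The map $[k,X]\mapsto ke^XH$ is a diffeomorphism from
$K\times_{K\cap H}(\fp\cap\fs)$ onto $G/H$. Each orbit of $K\cap H$ in
$\fp\cap\fs$ meets $\fa$ in exactly one orbit of $\cN$.
\item[(F2)] If $LN$ is a parabolic subgroup with $\theta$-stable Levi factor
$L$ and unipotent radical $N$, then multiplication is a diffeomorphism from
$K\times N\times\exp(\fl\cap\fp)$ onto $G$. Thus every $g\in G$ has the form
$g=knl$ with $l\in L$, uniquely up to the action
$(k,n,l)\mapsto(ku^{-1},unu^{-1},ul)$ of $u\in K_L:=K\cap L$.
\end{itemize}

The geodesic system on $G/H$ has the phase space
\be
\cP=T^*(G/H)=\{(gH,J)\,\vert\, g\in G,\ J\in\Ad_g\fs\},
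\ee
with canonical one-form, Hamiltonian and flow given by
\be
\vartheta=\langle J,dg\,g^{-1}\rangle,\qquad
\cH=\frac12\langle J,J\rangle,\qquad
(gH,J)\mapsto(e^{tJ}gH,J).
\ee
The momentum map of the left action of $K$ is the $\fk$-component $J_\fk$
of $J$. The spin Calogero model belonging to an adjoint orbit
$\cO\subset\fk$ is the reduced system on
\be
\cP_\cO=\{(gH,J)\in\cP\,\vert\,J_\fk\in\cO\}/K.
\ee
This space may be singular. We shall therefore work on $\cP$, with
$K$-equivariant maps that preserve the momentum map. Such maps descend to
every $\cP_\cO$, including its singular strata.

To exhibit the particles, use $K$ to bring $gH$ to the form $e^qH$ with
$q\in\fa$, and let $\xi$ be the value of $J_\fk$ in this gauge. After
choosing positive roots we can write
\be
\xi=\mu+\frac12\sum_{\alpha>0}(\eta_\alpha+\theta\eta_\alpha),
\qquad \mu\in\fm\cap\fs,\qquad
\eta_\alpha=\eta_\alpha^++\eta_\alpha^-\in\fg_\alpha .
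\label{2.5}\ee
If no root vanishes on $q$, then the condition $\Ad_{e^{-q}}J\in\fs$ gives
\be
\Ad_{e^{-q}}J=p+\mu+\sum_{\alpha>0}\left(
\frac{\eta_\alpha^+-\theta\eta_\alpha^+}{2\sinh\alpha(q)}
+\frac{\eta_\alpha^-+\theta\eta_\alpha^-}{2\cosh\alpha(q)}\right),
\qquad p\in\fa,
\ee
and consequently
\be
\cH=\frac12|p|^2-\frac12|\mu|^2+\frac14\sum_{\alpha>0}\left(
\frac{|\eta_\alpha^+|^2}{\sinh^2\alpha(q)}
-\frac{|\eta_\alpha^-|^2}{\cosh^2\alpha(q)}\right).
\label{2.7}\ee
For $H=K$ one has $\mu=0$ and $\eta^-_\alpha=0$, and one recovers the models
of \cite{FP1}. If $G=G_0\times G_0$ and $\sigma$ exchanges the factors, then
$G/H\simeq G_0$ and one obtains the two-spin models of
\cite{FP2,KLOZ,Res2}. Models with two types of particles appear in
Section 5.

\section{Wave maps and asymptotic completeness}

We now describe the possible asymptotic motions and prove that each of them
is realized by exactly one trajectory.

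A decomposition into clusters is specified by an intersection
$\fb\subset\fa$ of root hyperplanes. The case $\fb=\fa$ corresponds to
separate particles. Let $L$ be the centralizer of $\fb$ in $G$, and let
$\check\fb$ be the set of $\lambda\in\fb$ whose centralizer is exactly $L$.
We call the connected components of $\check\fb$ chambers. A chamber $C$
defines a parabolic subgroup $LN_C$, where $\fn_C$ is the sum of the
$\fg_\alpha$ with $\alpha>0$ on $C$. Note that
\be
\sigma\fn_C=\theta\fn_C=\fn_{-C}.
\label{3.1}\ee

Switching off the interaction between the clusters leaves the geodesic
system on $L/(L\cap H)$. We need the open subset
\be
\check\cP_L=\{(lH,Y)\,\vert\, l\in L,\ Y\in\Ad_l(\fl\cap\fs),\
\ad_Y \hbox{ is invertible on }\fl^\perp\}
\ee
of its phase space. We reduce $T^*K\times\check\cP_L$ at zero momentum by
the free action of $K_L$, and obtain the symplectic manifold
\be
\cA_\fb=\{(k,lH,Y,\xi)\in K\times\check\cP_L\times\fk\,\vert\,
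\xi-Y_\fk\perp\fk\cap\fl\}/K_L .
\ee
Here $u\in K_L$ sends $(k,lH,Y,\xi)$ to $(ku^{-1},ulH,\Ad_uY,\Ad_u\xi)$.
The symplectic form is the differential of
\be
\Theta=\langle\xi,k^{-1}dk\rangle+\langle Y,dl\,l^{-1}\rangle .
\ee
The group $K$ acts on the first factor, with momentum map $\Ad_k\xi$. The
asymptotic flow sends $lH$ to $e^{tY}lH$ and fixes $k$, $Y$ and $\xi$.

Take a point $a=[k,lH,Y,\xi]\in\cA_\fb$ and a chamber $C$. There are unique
elements $\eta\in\fn_C$ and $n\in N_C$ for which
\be
\xi=Y_\fk+\frac12(\eta+\theta\eta),\qquad \Ad_nY=Y+\eta,
\label{3.5}\ee
where Lemma A.1 is used for $n$. We define
\be
\Omega_C:\cA_\fb\to\cP,\qquad \Omega_C(a)=(knlH,\Ad_{kn}Y).
\label{3.6}\ee

\medskip\noindent
{\bf Proposition 1.}
{\em The map $\Omega_C$ is $K$-equivariant, intertwines the momentum maps
and the flows, and satisfies $\Omega_C^*\vartheta=\Theta$. For any two
chambers there is a diffeomorphism $S_{C'|C}$ of $\cA_\fb$, preserving
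$\Theta$ and the $L$-conjugacy class of $Y$, such that
\be
\Omega_{C'}\circ S_{C'|C}=\Omega_C,\qquad
S_{C''|C'}\circ S_{C'|C}=S_{C''|C}.
\label{3.7}\ee}

The equivariance is clear, and (\ref{3.5}) shows that $J=\Ad_{kn}Y$ has
$J_\fk=\Ad_k\xi$. The flows correspond since $e^{tJ}knl=kne^{tY}l$. Next,
\be
\Omega_C^*\vartheta=\langle Y+\eta,\,k^{-1}dk+dn\,n^{-1}\rangle
+\langle Y,dl\,l^{-1}\rangle=\Theta,
\ee
because $\fn_C$ is orthogonal to $\fl+\fn_C$. As $\cA_\fb$ and $\cP$ have
the same dimension, $\Omega_C$ is a local symplectomorphism.

Now let $\cE$ be the set of classes
$[g,\Lambda]\in G\times_{L\cap H}(\fl\cap\fs)$ with $\ad_\Lambda$ invertible
on $\fl^\perp$. We have $\Omega_C=\pi\circ\Phi_C$, where
\be
\Phi_C(a)=[knl,\Ad_{l^{-1}}Y]\in\cE,\qquad
\pi[g,\Lambda]=(gH,\Ad_g\Lambda).
\ee
The map $\Phi_C$ is a diffeomorphism. Indeed, its inverse is obtained by
writing $g=knl$ according to (F2) and setting $Y=\Ad_l\Lambda$ and
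$\xi=(\Ad_nY)_\fk$. Since $\cE$ and $\pi$ do not depend on the chamber,
\be
S_{C'|C}:=\Phi_{C'}^{-1}\circ\Phi_C
\ee
has the stated properties, and Proposition 1 is proved.

Every $Y\in\fg$ is uniquely a sum of commuting hyperbolic, elliptic and
nilpotent parts. We call $a\in\cA_\fb$ an {\em asymptotic state} if the
hyperbolic part of $Y$ is an element $\lambda\in\check\fb$. Then $\lambda$
is central in $\fl$ and gives the velocities of the clusters. The internal
motion $e^{t(Y-\lambda)}$ grows at most polynomially in $t$, so that the
size of a cluster is $O(\log|t|)$. It stays bounded if $Y$ is semisimple.

We say that the trajectory $(e^{tJ}gH,J)$ has the {\em outgoing state}
$a=[k,lH,Y,\xi]$ if
\be
J_\fk=\Ad_k\xi,\qquad e^{tJ}gH=k(t)\,\epsilon(t)\,e^{tY}lH,
\label{3.11}\ee
where $k(t)\in K$ tends to $k$ and $\epsilon(t)\in L$ tends to $1$
exponentially fast as $t\to+\infty$. Incoming states are defined in the
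same way with $t\to-\infty$. An element $w\in\cN$ replaces $\fb$ by
$\Ad_w\fb$ and $a$ by $[kw^{-1},wlH,\Ad_wY,\Ad_w\xi]$. This merely relabels
the particles, and it is compatible with (\ref{3.6}) and (\ref{3.11}).

\medskip\noindent
{\bf Proposition 2.}
{\em Up to relabeling by $\cN$, every trajectory in $\cP$ has exactly one
incoming state $a_-$ and exactly one outgoing state $a_+$. They can be
chosen with the same $\fb$ and the same velocity $\lambda$. If $C$ is the
chamber containing $\lambda$, then the initial point of the trajectory is
$\Omega_{-C}(a_-)=\Omega_C(a_+)$, and
\be
a_+=S_{C|-C}(a_-).
\label{3.12}\ee
Every asymptotic state is the incoming state of exactly one trajectory and
the outgoing state of exactly one trajectory.}
\medskip

We divide the proof into three steps.

{\em Step 1: the trajectory through $\Omega_C(a)$ has the outgoing state
$a$ if $\lambda\in C$.} Put $\fn=\fn_C$ and $l_t=e^{tY}l$, so that the
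trajectory projects to $knl_tH$. For some $c>0$, the restrictions of
$\Ad_{l_t}^{-1}$ to $\fn$ and of $\Ad_{l_t}$ to $\theta\fn$ are
$O(e^{-ct})$, while the restriction of $\Ad_{l_t}$ to $\fl$ is polynomially
bounded. Hence
\be
n_t:=l_t^{-1}nl_t=1+O(e^{-ct}),\qquad
B_t:=\Ad_{l_t}^{-1}\circ\theta\circ\Ad_{l_t}\vert_{\theta\fn}=O(e^{-ct}).
\ee
By (\ref{3.1}) we have the direct sum
$\fg=\theta\fn+(\fl\cap\fs)+\fh$. Consider the map
\be
\theta\fn\times(\fl\cap\fs)\times\fh\ni(U,V,Z)\mapsto e^{U+BU}e^Ve^Z\in G,
\ee
which depends on a linear map $B:\theta\fn\to\fn$ as a parameter. For $B=0$
its derivative at the origin is the identity. The implicit function theorem
thus gives, for large $t$, elements $U_t,V_t,Z_t$ of size $O(e^{-ct})$ with
$n_t=e^{U_t+B_tU_t}e^{V_t}e^{Z_t}$. It follows that
\be
nl_tH=l_tn_tH=
\exp\bigl((1+\theta)\Ad_{l_t}U_t\bigr)\,\exp\bigl(\Ad_{l_t}V_t\bigr)\,l_tH .
\ee
The first exponential lies in $K$, the second lies in $L$, and both tend to
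$1$ exponentially fast. This is (\ref{3.11}). The same argument for
$t\to-\infty$ shows that the trajectory through $\Omega_{-C}(a)$ has the
incoming state $a$.

{\em Step 2: every trajectory arises in this way.} Let
$(gH,\Ad_g\Lambda)\in\cP$ with $\Lambda\in\fs$. The involution $\sigma$
respects the Jordan decomposition, so the hyperbolic part $\lambda$ of
$\Lambda$ lies in $\fs$. By Lemma A.2 we can choose $g$ in its coset so that
$\lambda\in\fa$. Let $\fb$ be the intersection of the root hyperplanes
through $\lambda$, and let $C$ be the chamber containing $\lambda$. Then
$\Lambda\in\fl\cap\fs$. The eigenvalues of $\ad_\Lambda$ on $\fl^\perp$
have non-zero real parts, whence $[g,\Lambda]\in\cE$. By Step 1, the points
$a_\pm=\Phi_{\pm C}^{-1}[g,\Lambda]$ are outgoing and incoming states of our
trajectory, and they satisfy (\ref{3.12}).

{\em Step 3: uniqueness.} Suppose that a trajectory has two outgoing
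states, $a$ and $a'$. By (F1) applied to $L$ we can write
\be
\epsilon(t)e^{tY}lH=u(t)e^{X(t)}H,\qquad u(t)\in K_L,\qquad
X(t)=t\lambda+O(\log t)\in\fl\cap\fp\cap\fs,
\ee
and similarly for $a'$. By (F1) applied to $G$, the element
$h(t)=(k(t)u(t))^{-1}k'(t)u'(t)$ lies in $K\cap H$ and carries $X'(t)$ to
$X(t)$. Therefore $\lambda$ and $\lambda'$ are conjugate under $K\cap H$,
and after relabeling we may assume that $\lambda=\lambda'$.

The normal space at $\lambda$ to the orbit of $K\cap H$ in $\fp\cap\fs$ is
$\fl\cap\fp\cap\fs$. Both $X(t)/t$ and $X'(t)/t$ tend to $\lambda$ within
this space, so the slice theorem shows that $h(t)$ fixes $\lambda$ for large
$t$. Thus $k(t)^{-1}k'(t)$ lies in $K_L$, and so does its limit. Changing
the representative of $a'$, we arrange that $k=k'$. Then $\xi=\xi'$, and
\be
e^{tY'}l'H=\epsilon''(t)e^{tY}lH,
\ee
where $\epsilon''(t)\in L$ tends to $1$ exponentially fast. Since
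$\Ad_{e^{-tY}}$ is polynomially bounded on $\fl$, the curve
$e^{-tY}e^{tY'}l'H$ converges to $lH$. Embed $G/H$ into the space of
matrices by $gH\mapsto g\sigma(g)^{-1}$. The common central part $\lambda$
of $Y$ and $Y'$ cancels, so the matrix entries of this curve are finite
linear combinations of functions $t^je^{\ri\omega t}$ with real $\omega$.
Such a function is constant if it has a limit as $t\to+\infty$. Hence
$l'H=lH$ and $Y'-Y\in\Ad_l\fh$. But $Y$ and $Y'$ both lie in $\Ad_l\fs$,
and so $Y=Y'$ and $a=a'$.

Incoming states are treated likewise. By Steps 2 and 3, a trajectory with
outgoing or incoming state $a$ must start at $\Omega_C(a)$ or
$\Omega_{-C}(a)$, respectively. This completes the proof of Proposition 2.

Since (\ref{3.12}) preserves $\fb$ and the $L$-conjugacy class of $Y$,
clusters can neither break up nor fuse. Their velocities and their internal
frequencies are conserved.

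Let us spell out the case $\fb=\fa$. Now $K_L=M$ and
$\fl\cap\fp=\fa+(\fl\cap\fp\cap\fh)$. The second summand is the orthogonal
complement of $\fa$, so it is normalized by $M$ and its exponential acts
trivially on $L/(L\cap H)$. An asymptotic state therefore has a
representative with $lH=e^xH$ and $Y=\lambda+\mu$, where $x\in\fa$ and
$\xi$ has the form (\ref{2.5}). These states form the open subset of
$T^*\fa\times T^*(K/M\cap H)$ on which $\lambda$ is regular, with
\be
\Theta=\langle\lambda,dx\rangle+\langle\xi,k^{-1}dk\rangle .
\label{3.18}\ee
In a suitable gauge, (\ref{3.11}) says that, up to exponentially small
errors,
\be
q(t)\sim x_\pm+t\lambda,\qquad p(t)\sim\lambda,\qquad
\xi(t)\sim\Ad_{e^{-t\mu}}\xi_\pm\qquad (t\to\pm\infty).
\ee
Here the particles are labeled by their asymptotic velocities.

\section{Factorization of the scattering map}

We next show that the map (\ref{3.12}) is composed of collisions of two
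clusters.

Let $C$ and $C'$ be adjacent chambers, separated by the hyperplane
$\fb_1\subset\fb$. Let $L_1$ be the centralizer of $\fb_1$ and put
$N_1=N_C\cap L_1$. The geodesic system on $L_1/(L_1\cap H)$ retains, besides
the forces inside the clusters, only the interactions of the roots that
vanish on $\fb_1$. Given $[k,lH,Y,\xi]\in\cA_\fb$, denote by $\xi_1$ the
orthogonal projection of $\xi$ to $\fk\cap\fl_1$. As in (\ref{3.5}), there
is a unique $n_1\in N_1$ with
\be
(\Ad_{n_1}Y)_\fk=\xi_1 .
\label{4.1}\ee
By (F2) applied to $L_1$, it has a unique decomposition
\be
n_1=\kappa\,\bar n\,d,\qquad \kappa\in K\cap L_1,\quad
\bar n\in\theta N_1,\quad d\in\exp(\fl\cap\fp).
\label{4.2}\ee

\medskip\noindent
{\bf Proposition 3.}
{\em For adjacent chambers one has
\be
S_{C'|C}[k,lH,Y,\xi]=[k\kappa,\ dlH,\ \Ad_dY,\ \Ad_{\kappa^{-1}}\xi],
\label{4.3}\ee
where $\kappa$ and $d$ depend only on $Y$ and $\xi_1$. If
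$-C=C_0,C_1,\ldots,C_r=C$ is any shortest sequence of adjacent chambers,
then the scattering map (\ref{3.12}) is the product
\be
S_{C|-C}=S_{C_r|C_{r-1}}\circ\cdots\circ S_{C_1|C_0}.
\label{4.4}\ee
There is one factor for each root hyperplane of $\fb$, and each factor is
given by the scattering map of the corresponding two-cluster system.}
\medskip

For the proof, put $N_2=N_C\cap N_{C'}$. This group is normalized by $L_1$,
and
\be
N_C=N_2N_1,\qquad N_{C'}=N_2\,\theta N_1 .
\ee
Write the element $n$ of (\ref{3.5}) as $n=n_2n_1$. Then
$\Ad_nY-\Ad_{n_1}Y$ lies in $\fn_2$, and the $\fk$-component of $\fn_2$ is
orthogonal to $\fl_1$. Hence this $n_1$ is the solution of (\ref{4.1}).
Inserting (\ref{4.2}), we find
\be
knl=(k\kappa)\,\bigl(\kappa^{-1}n_2\kappa\,\bar n\bigr)\,(dl).
\ee
The middle factor lies in $N_{C'}$, so this is the decomposition that
defines $\Phi_{C'}^{-1}$. It yields the first three entries in (\ref{4.3}),
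and the last one follows since $\Ad_k\xi=J_\fk$ is unchanged.

Equation (\ref{4.4}) is a consequence of (\ref{3.7}). A shortest sequence
crosses each hyperplane exactly once, from the side that does not contain
$\lambda$ to the side that does. These half-spaces are the two chambers of
$\fb$ for the group $L_1$. Applied within $L_1$, formula (\ref{4.3}) is
therefore the scattering map (\ref{3.12}) of the two-cluster system. This
proves Proposition 3.

The left hand side of (\ref{4.4}) does not depend on the sequence. For
$\fb=\fa$ and the root system $A_2$, the two shortest sequences give the
Yang-Baxter equation
\be
S_{23}\circ S_{13}\circ S_{12}=S_{12}\circ S_{13}\circ S_{23},
\label{4.7}\ee
where the factors are labeled by the roots. The root systems $B_2$ and $G_2$
give the corresponding relations with four and six factors. Notice that
$\kappa$ rotates the whole spin $\xi$, and so each collision alters the
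couplings that govern the later ones.

We now take $\fb=\fa$ and calculate the position shifts. Let $\fb_1$ be the
kernel of the indivisible root $\beta$, positive on $C'$. We identify $\fa$
with its dual by the scalar product, and let $v_\beta$ be a unit vector in
the top exterior power of $\fg_\beta+\fg_{2\beta}$.

\medskip\noindent
{\bf Proposition 4.}
{\em The collision (\ref{4.3}) leaves $\lambda$ and $\mu$ unchanged and
shifts $x$ by $\Delta_\beta\,\beta/|\beta|^2$, where
\be
\Delta_\beta(\lambda,\xi)=
\frac{\log\Vert\Ad_{n_1}v_\beta\Vert}{m_\beta+2m_{2\beta}}\geq0 .
\label{4.8}\ee
If $\fa$ is maximal Abelian in $\fp$ and $\mu=0$, in particular if $H=K$,
then
\be
\Delta_\beta=\frac12\log\left[
\left(1+\frac{|\beta|^2|\eta_\beta|^2}{2\beta(\lambda)^2}\right)^2
+\frac{|\beta|^2|\eta_{2\beta}|^2}{2\beta(\lambda)^2}\right].
\label{4.9}\ee
Fix $\lambda$, and let the incoming spin be distributed on
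$\fk\cap(\fm\cap\fh)^\perp$ with a density that is the restriction of a
rapidly decreasing $K$-invariant function on $\fk$. Then
\be
\mathbb{E}(x_+-x_-)=\sum_\beta
\mathbb{E}\bigl(\Delta_\beta(\lambda,\xi_-)\bigr)\frac{\beta}{|\beta|^2},
\label{4.10}\ee
where the sum runs over the indivisible roots with $\beta(\lambda)>0$.}
\medskip

To see this, write $d=e^\delta e^Z$ with $\delta\in\fa$ and
$Z\in\fl\cap\fp\cap\fh$. We saw that $e^Z$ acts trivially, so $x$ is shifted
by $\delta$ and $Y$ is unchanged. For $b\in\fb_1$, the linear form
$\langle b,\,\cdot\,\rangle$ is the derivative of a homomorphism
$L_1\to\mathbb{R}$ that vanishes on $K\cap L_1$, $N_1$ and $\theta N_1$.
Applying it to (\ref{4.2}) gives $\langle b,\delta\rangle=0$. Thus $\delta$
is a multiple of $\beta$.

The automorphism $\sigma\theta$ preserves the root spaces and sends $Z$ to
$-Z$, so $\ad_Z$ is traceless on each root space. Since $\bar n$ fixes
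$v_\beta$ and $\kappa$ preserves norms, (\ref{4.2}) implies
\be
\Vert\Ad_{n_1}v_\beta\Vert=e^{(m_\beta+2m_{2\beta})\beta(\delta)} .
\ee
This norm is at least $1$, because $\Ad_{n_1}v_\beta-v_\beta$ is a sum of
vectors of lower weight, which are orthogonal to $v_\beta$. We have proved
(\ref{4.8}).

Under the assumptions of (\ref{4.9}), the solution of (\ref{4.1}) is
\be
n_1=\exp(X_1+X_2),\qquad X_1=\frac{\theta\eta_\beta}{\beta(\lambda)},\qquad
X_2=\frac{\theta\eta_{2\beta}}{2\beta(\lambda)},
\ee
and (\ref{4.2}) is the Iwasawa decomposition in the rank one subgroup
belonging to $\beta$. Helgason's formula \cite[Ch.~IX, Theorem 3.8]{Hel}
states that the Abelian part $e^\delta$ of such an element satisfies
\be
e^{2\beta(\delta)}=(1+c_\beta|X_1|^2)^2+4c_\beta|X_2|^2,\qquad
c_\beta=\frac12|\beta|^2 .
\ee
This is (\ref{4.9}).

Finally, at fixed $\lambda$ a collision acts on $(k,\xi)$ independently of
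$x$. It preserves (\ref{3.18}), so it changes the one-form
$\langle\xi,k^{-1}dk\rangle$ by an exact form. Hence it preserves the
Liouville measure of $T^*(K/M\cap H)$. It also preserves the $K$-orbit of
$\xi$. The spin therefore has the same distribution, modulo $M\cap H$,
before each collision in (\ref{4.4}). As $\Delta_\beta$ is invariant under
$M\cap H$, (\ref{4.10}) follows, and Proposition 4 is proved.

\section{Examples based on the special linear groups}

Let $G=SL(N,\mathbb{F})$ with $\mathbb{F}=\mathbb{R}$ or $\mathbb{C}$ and
$\langle X,Y\rangle=\mathrm{Re}\,\mathrm{tr}(XY)$. Choose signs
$\varepsilon_a=\pm1$ and put $\sigma(g)=\varepsilon\theta(g)\varepsilon$ with
$\varepsilon=\mathrm{diag}(\varepsilon_1,\ldots,\varepsilon_N)$. Then $\fa$
consists of the real traceless diagonal matrices and $\mu=0$. The spin is an
anti-Hermitian matrix with zero diagonal, and (\ref{2.7}) becomes
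\be
\cH=\frac12\sum_ap_a^2
+\sum_{a<b,\ \varepsilon_a=\varepsilon_b}\frac{|\xi_{ab}|^2}{\sinh^2(q_a-q_b)}
-\sum_{a<b,\ \varepsilon_a\neq\varepsilon_b}\frac{|\xi_{ab}|^2}{\cosh^2(q_a-q_b)} .
\label{5.1}\ee
The simplest bound cluster is a pair of opposite signs whose block of $Y$
has the eigenvalues $v\pm\ri\omega$. Its centre moves with velocity $v$,
and its relative coordinate $r$ obeys
$\sinh r=\sqrt{|\xi_{ab}|^2/\omega^2-1}\,\sin2\omega(t-t_0)$.

In a general channel, $L$ consists of block diagonal matrices. Consider the
collision of clusters $a$ and $b$, of any sizes, with velocities
$\lambda_a>\lambda_b$. In the rows and columns of these two blocks,
(\ref{4.1}) is solved by
\be
n_1=\begin{pmatrix}1&0\\W&1\end{pmatrix},\qquad WY_a-Y_bW=2\xi_{ba}.
\ee
The equation for $W$ has a unique solution since $Y_a$ and $Y_b$ have
disjoint spectra. Setting $A=(1+W^\dagger W)^{1/2}$ and
$B=(1+WW^\dagger)^{1/2}$, one checks that (\ref{4.2}) holds with
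\be
\kappa=\begin{pmatrix}A^{-1}&-W^\dagger B^{-1}\\WA^{-1}&B^{-1}\end{pmatrix},
\qquad
d=\begin{pmatrix}A&0\\0&B^{-1}\end{pmatrix}.
\ee
Together with Proposition 3, this gives the scattering of (\ref{5.1}) in all
channels.

For two single particles, $W$ is the number
$w=2\xi_{ba}/(\lambda_a-\lambda_b)$. The collision fixes $\xi_{ab}$, and for
$c\neq a,b$ it acts by
\begin{gather}
x_a\mapsto x_a+\frac12\log(1+|w|^2),\qquad
x_b\mapsto x_b-\frac12\log(1+|w|^2),
\label{5.4}\\
\xi_{ac}\mapsto\frac{\xi_{ac}+\bar w\,\xi_{bc}}{\sqrt{1+|w|^2}},\qquad
\xi_{bc}\mapsto\frac{\xi_{bc}-w\,\xi_{ac}}{\sqrt{1+|w|^2}} .
\label{5.5}
\end{gather}
These formulae do not depend on the signs $\varepsilon_a$. The rotation
(\ref{5.5}) is familiar in linear algebra, where it exchanges neighbouring
eigenvalues in a Schur triangular form \cite{BD}. On the Gibbons-Hermsen
orbits it has the form of the polarization map of vector solitons
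\cite{Man,GV}.

For $N=3$ and $\lambda_1>\lambda_2>\lambda_3$, the total shift of the
fastest particle is the logarithm of the length of the first column of the
matrix $n\in N_{-C}$ in (\ref{3.5}). In terms of the incoming spin and
$\lambda_{ab}=\lambda_a-\lambda_b$, it equals
\be
\frac12\log\left(1+\left|\frac{2\xi_{21}}{\lambda_{12}}\right|^2
+\left|\frac{2\xi_{31}}{\lambda_{13}}
+\frac{4\xi_{32}\xi_{21}}{\lambda_{12}\lambda_{13}}\right|^2\right).
\label{5.6}\ee
This depends on the coupling $\xi_{32}$ of the two other particles, so it is
not a sum of two-body shifts evaluated on the incoming data.

The spinless models correspond to $\mathbb{F}=\mathbb{C}$ and to the minimal
orbits, whose elements have an eigenvalue of multiplicity $N-1$ \cite{KKS}.
They can be recognized from their scattering.

\medskip\noindent
{\bf Proposition 5.}
{\em Let $N\geq3$ and $\cO\neq\{0\}$. The scattering of $N$ separate
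particles in the model (\ref{5.1}) preserves every $|\xi_{ab}|$, for all
incoming states, if and only if $\mathbb{F}=\mathbb{C}$ and $\cO$ is a
minimal orbit.}
\medskip

An element of a minimal orbit with zero diagonal has the entries
$\xi_{ab}=\ri\gamma u_a\bar u_b$ for $a\neq b$, where $|u_a|=1$ and $\gamma$
depends only on $\cO$. Its moduli are therefore preserved, and
(\ref{4.4}) with (\ref{5.4}) gives the additive shifts of \cite{R1,R2}.

Conversely, suppose that the moduli are preserved. Keep
$\lambda_a-\lambda_b>0$ fixed and send all other velocity differences to
infinity. Since $\cO$ is compact, all factors in (\ref{4.4}) tend to the
identity except the collision of $a$ and $b$. Hence (\ref{5.5}) preserves
$|\xi_{ac}|$ for $w=s\xi_{ba}$ and all $s>0$. Comparing powers of $s$, we
obtain
\be
\xi_{ab}\neq0\quad\Longrightarrow\quad |\xi_{ac}|=|\xi_{bc}|,\qquad
\mathrm{Re}\,(\xi_{ab}\xi_{bc}\xi_{ca})=0 .
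\ee
The graph of the non-zero entries of $\xi$ is thus a disjoint union of
complete graphs, on each of which $|\xi_{ab}|$ is constant. After
conjugation by a diagonal unitary matrix, each block is an imaginary
multiple of a real symmetric matrix with off-diagonal entries $\pm1$. The
spectrum of $\xi$ is fixed, which leaves finitely many values for these
multiples. So the set $\cO_0$ of elements of $\cO$ with zero diagonal
consists of finitely many orbits of $M$.

For $\mathbb{F}=\mathbb{R}$ this is impossible, since $M$ is finite and
$\cO_0=\cO$ has positive dimension. For $\mathbb{F}=\mathbb{C}$, the set
$\cO_0$ is a non-empty fibre of the momentum map of the torus $M$, and such
fibres are connected \cite{At}. It is therefore a single orbit of $M$. As
$\cO_0$ is invariant under permutations, all off-diagonal moduli are equal
and non-zero. Then $M$ acts on $\cO_0$ with finite stabilizers, so zero is
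a regular value of the momentum map, and
\be
0=\dim(\cO_0/M)=\dim\cO-2(N-1).
\ee
Only the minimal orbits have this dimension, which proves Proposition 5.

\section{Discussion}

We have determined the large time behaviour of all trajectories of the
models (\ref{2.7}). Each trajectory separates into clusters whose velocities
and internal frequencies survive the scattering, and the scattering map is a
product of two-cluster collisions. The additivity of the shifts in the
spinless models is the special case in which the collisions cannot change
the couplings. In general it is replaced by the ordered product (\ref{4.4}),
and it survives in the averaged form (\ref{4.10}).

The compactness of the reducing group $K$ enters through (F2), which holds
on the whole of $G$. For a non-compact reducing group the corresponding
decomposition holds only on open subsets, and the wave maps would have to be
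studied separately on each of them. We have not treated this case. The same
holds for the hyperbolic spin Ruijsenaars-Schneider models.

Another question concerns the limit of many particles at finite density.
For Gaussian spins in (\ref{5.1}), the proof of (\ref{4.10}) shows that the
coupling entering any single collision is again Gaussian. It does not show
that the couplings of different collisions are independent, and a kinetic
theory of the spin Calogero gas would have to control their correlations.

\appendix
\section{Two auxiliary lemmas}

The following facts are well known. We include proofs for completeness.

\medskip\noindent
{\bf Lemma A.1.}
{\em If $Y\in\fl$ and $\ad_Y$ is invertible on $\fn_C$, then
$n\mapsto\Ad_nY-Y$ is a diffeomorphism from $N_C$ onto $\fn_C$. Its inverse
depends smoothly on $Y$.}

\medskip\noindent
{\bf Proof.}
Choose $b\in C$ and decompose $\fn_C$ into eigenspaces of $\ad_b$, ordered by
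increasing eigenvalue. They are preserved by $\ad_Y$. For
$n=\exp(X_1+\cdots+X_m)$, the $j$-th component of $\Ad_nY-Y$ is $-[Y,X_j]$
plus a polynomial in $Y$ and $X_1,\ldots,X_{j-1}$. The $X_j$ are therefore
determined recursively, and smoothly, by these components. {\em Q.E.D.}

\medskip\noindent
{\bf Lemma A.2.}
{\em Every hyperbolic element $X\in\fs$ is conjugate under $H$ to an element
of $\fa$.}

\medskip\noindent
{\bf Proof.}
The set $F=\{gK\,\vert\,\Ad_{g^{-1}}X\in\fp\}\subset G/K$ is non-empty since
$X$ is hyperbolic. It is the set where the displacement function of $e^X$
attains its minimum, so it is convex. It is stable under $\sigma$ because
$\sigma X=-X$. The midpoint of a point of $F$ and its image is then a fixed
point of $\sigma$ in $F$. The fixed points of $\sigma$ in $G/K$ are the
points $e^ZK$ with $Z\in\fp\cap\fh$. Hence $X$ is conjugate under $H$ to an
element of $\fp\cap\fs$, and (F1) finishes the proof. {\em Q.E.D.}

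\end{document}
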